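# Complex interpolation of weighted Besov and Triebel–Lizorkin spaces by geometric means

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Sickel, Skrzypczak and Vybíral on complex interpolation of Besov and Triebel–Lizorkin spaces with two local Muckenhoupt weights, in the full quasi-Banach range. To factor a sequence of wavelet coefficients, we factor it pointwise in a mixed Lebesgue space and replace each factor by its geometric means over dyadic cubes. One argument treats both scales, with no level sets, maximal inequalities or abstract theorems on interpolation of lattices.

## 1. Introduction

Fix $0<\theta<1$. For $\nu=0,1$ let $0<p_\nu,q_\nu\le\infty$, $s_\nu\in\mathbb R$ and $w_\nu\in\mathcal A_\infty^{\rm loc}(\mathbb R^d)$. Put
$$
\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad
\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1},
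$$
$$
s=(1-\theta)s_0+\theta s_1,\qquad
w^{1/p}=w_0^{(1-\theta)/p_0}\,w_1^{\theta/p_1}.
$$
As in [SSV], a weight attached to an infinite integrability exponent is taken to be $1$.

**Theorem 1.** *If $p,q<\infty$, then*
$$[B^{s_0}_{p_0,q_0}(w_0),\,B^{s_1}_{p_1,q_1}(w_1)]_\theta=B^s_{p,q}(w).$$
*If in addition $p_0,p_1<\infty$, then*
$$[F^{s_0}_{p_0,q_0}(w_0),\,F^{s_1}_{p_1,q_1}(w_1)]_\theta=F^s_{p,q}(w).$$
*Both identities hold with equivalent quasi-norms.*

This contains the main theorem of Sickel, Skrzypczak and Vybíral [SSV, Theorem 24]. The $F$-statement is exactly theirs. In the $B$-statement they assume that $\max(p_\nu,q_\nu)<\infty$ for some $\nu$. Theorem 1 also allows $p_0=q_1=\infty$ with $p_1,q_0<\infty$, and the symmetric case.

### Earlier proofs

The unweighted quasi-Banach theorem is due to Frazier and Jawerth [FJ], Mendez and Mitrea [MM], and Kalton, Mayboroda and Mitrea [KMM]. Bownik [B] treated $F$-spaces with one doubling measure. Wojciechowska treated them with one local Muckenhoupt weight (see [SSV]).

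The difficult step is to compute the Calderón product of the associated sequence spaces. The two-weight proof in [SSV] has three parts.

1. For the $f$-spaces it adapts [FJ, Theorem 8.2]. The cubes are sorted by the level sets of a weighted $\ell_q$-sum. The two factors are then estimated separately with the weighted vector-valued maximal inequality. Infinite $q_\nu$ require further cases.
2. For the $b$-spaces it reduces to the unweighted theorem of [KMM].
3. It passes to the complex method by the Kalton–Mitrea theorem on lattices [KM, KMM].

The later treatments in [BSS] and [D] also follow the Frazier–Jawerth method. Related work includes factorization of tent spaces [Hu] and interpolation of homogeneous spaces with global matrix $\mathcal A_p$ weights [BGX]. The simplest earlier proof I know for the full range of [SSV, Theorem 24] is the one just described.

### What is new

The contribution is the factorization argument of Sections 3 and 4, which replaces parts 1 and 2. Geometric means preserve a pointwise factorization exactly. Their boundedness follows from Jensen's inequality, Hölder's inequality and a telescoping sum.

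Both factors are estimated by the same lemma, and the unweighted theorem is not assumed. The case $p/p_0=q/q_0$ needs no special treatment, whereas the level sets in the arXiv version of [SSV] involve the exponent $(p/p_0-q/q_0)^{-1}$.

Section 5 replaces part 3 by Calderón's classical argument [C], written out for these spaces. For general lattices see [KM, Y].

The only result imported from the theory of function spaces is the wavelet characterization, which [SSV] also imports.

## 2. Definitions

**Weights.** Write $\langle h\rangle_Q=|Q|^{-1}\int_Qh$. An a.e. positive, locally integrable function $w$ belongs to Rychkov's class $\mathcal A_\infty^{\rm loc}$ [R] if, for some $\varepsilon,K>0$,
$$\langle w\rangle_Q\,\langle w^{-\varepsilon}\rangle_Q^{1/\varepsilon}\le K\qquad\text{for all cubes with }|Q|\le1. \tag{1}$$
This is the $\mathcal A^{\rm loc}_{1+1/\varepsilon}$ condition, and it persists when $\varepsilon$ decreases. The intermediate weight has the form $w_0^{1-\eta}w_1^\eta$ with $0\le\eta\le1$, so it satisfies (1) by Hölder's inequality.

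**Spaces.** Let $E$ be the space of sequences $g=(g_j)_{j\ge0}$ of measurable functions for which
$$
\|g\|_E=\begin{cases}\|(2^{js}w^{1/p}g_j)_j\|_{\ell_q(L_p)}&\text{in the $B$-case},\\[2pt]
\|(2^{js}w^{1/p}g_j)_j\|_{L_p(\ell_q)}&\text{in the $F$-case}\end{cases}
$$
is finite. In the $F$-case we always assume $p_0,p_1<\infty$. The space $A=B^s_{p,q}(w)$ or $F^s_{p,q}(w)$ consists of the distributions $f\in\mathcal S'_e$ whose local means $(\varphi_j*f)_j$ lie in $E$; see [R] or [SSV, Appendix].

Let $\mathcal D_j$ be the set of dyadic cubes of side $2^{-j}$, and let $\mathcal D=\bigcup_{j\ge0}\mathcal D_j$. We identify a scalar family $\lambda=(\lambda_Q)_{Q\in\mathcal D}$ with the step functions $\lambda_j=\sum_{Q\in\mathcal D_j}\lambda_Q1_Q$. The sequence space $a=b^s_{p,q}(w)$ or $f^s_{p,q}(w)$ is the subspace of $E$ formed by these families.

We write $E_\nu,A_\nu,a_\nu$ for the endpoint spaces. Products, powers and inequalities of sequences are taken coordinatewise.

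**Wavelet characterization** ([IS], [W]; for $B^s_{\infty,q}$ see [T, §3.1.3]). *Let $(\psi^e_Q)$, with $Q\in\mathcal D$ and $e\in\{0,1\}^d$, be an inhomogeneous orthonormal Daubechies system, where we set $\psi_Q^0=0$ for $|Q|<1$. If its order is sufficiently large in terms of $d,s,p,q,w$, then*
$$U_ef=\big(|Q|^{-1/2}\langle f,\psi_Q^e\rangle\big)_Q,\qquad V_e\lambda=\sum_Q\lambda_Q|Q|^{1/2}\psi^e_Q$$
*define bounded maps $U_e:A\to a$ and $V_e:a\to A$, and $\sum_eV_eU_e$ is the identity on $A$.*

**The complex method.** We use the definition in [SSV]. A quasi-Banach space is *analytically convex* if $\|P(0)\|\le C\max_{|z|=1}\|P(z)\|$ for all polynomials $P$ with coefficients in that space.

Suppose $X_0+X_1$ is analytically convex. Call $\Phi:\{0\le\operatorname{Re}z\le1\}\to X_0+X_1$ *admissible* if:

- it is bounded and continuous;
- it is analytic in the open strip, that is, locally a convergent power series;
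- $t\mapsto\Phi(\nu+it)$ is bounded and continuous into $X_\nu$ for $\nu=0,1$.

Put $\|\Phi\|=\max_\nu\sup_t\|\Phi(\nu+it)\|_{X_\nu}$. Then $[X_0,X_1]_\theta$ is the space of values $\Phi(\theta)$, with the quotient quasi-norm.

## 3. Geometric means

For $h\ge0$ with $\log^+h\in L_1(Q)$, put
$$G_Q(h)=\exp\langle\log h\rangle_Q\in[0,\infty).$$
Then $G_Q$ fixes constants, and for $\alpha,\beta>0$
$$G_Q(h^\alpha k^\beta)=G_Q(h)^\alpha G_Q(k)^\beta,\qquad G_Q(h)\le\langle h\rangle_Q. \tag{2}$$
The second relation is Jensen's inequality. Let $G_jh=\sum_{Q\in\mathcal D_j}G_Q(h)1_Q$.

By (1), $\log w$ is locally integrable. Since $p\log^+h\le h^pw+|\log w|$ for finite $p$, the function $G_jh$ is defined for every nonnegative $h\in L_p(w)$.

Jensen's inequality for $w^{-\varepsilon}$ turns (1) into $\langle w\rangle_Q\le K\,G_Q(w)$. This is Hruščev's form of the $A_\infty$ condition [Hr], also used in [SSV, Lemma 17]. Hence
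$$G_Q(h)\,\langle w\rangle_Q\le K\,G_Q(hw)\le K\langle hw\rangle_Q .$$
Multiplying by $|Q|$ and summing over $\mathcal D_j$ gives
$$\int (G_jh)\,w\le K\int h\,w. \tag{3}$$

**Lemma 2.** *For nonnegative $g\in E$, the sequence $Gg=(G_jg_j)_j$ lies in $a$, and $\|Gg\|_a\le C\|g\|_E$ with $C=C(p,q,K)$.*

*Proof.* Since $G_j(ch)=c\,G_jh$ for constants $c>0$, we may take $s=0$. The $B$-case is (3) with $h=g_j^p$, and it is trivial for $p=\infty$.

Consider the $F$-case. By (2), replacing $g$ with $g^\delta$ replaces $(p,q)$ with $(p/\delta,q/\delta)$. So we may assume $p,q>1$. By monotone convergence we may also assume that only finitely many $g_j$ are nonzero. Put
$$m_j=G_jg_j,\qquad T_j=\|(m_0,\dots,m_j)\|_{\ell_q},\qquad T_{-1}=0,\qquad T=\sup_jT_j .$$
Then $T\in L_p(w)$ by the $B$-case.

For $\alpha,\beta>0$ we have $1-t^\alpha\asymp1-t^\beta$ on $[0,1]$. Taking $t=T_{j-1}/T_j$ gives the pointwise estimate
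$$\sum_j(T_j^\alpha-T_{j-1}^\alpha)\,T_j^{\beta-\alpha}\asymp\sum_j(T_j^\beta-T_{j-1}^\beta)=T^\beta. \tag{4}$$
Here and below, terms with $T_j=0$ are read as $0$. Define
$$k_j=\begin{cases}m_j^{q-1}\,T_j^{p-q}&\text{if }q<\infty,\\ T_j^{p-1}-T_{j-1}^{p-1}&\text{if }q=\infty.\end{cases}$$
With $q'$ the conjugate exponent of $q$, we have
$$T^p\lesssim\sum_jm_jk_j,\qquad\|(k_j)_j\|_{\ell_{q'}}\lesssim T^{p-1}. \tag{5}$$
Indeed, for $q<\infty$ these follow from (4) with $(\alpha,\beta)=(q,p)$ and $(q,(p-1)q')$, because $m_j^q=T_j^q-T_{j-1}^q$. For $q=\infty$ we have $m_j=T_j$ wherever $k_j\ne0$. The first estimate then follows from (4) with $(\alpha,\beta)=(p-1,p)$, and $\sum_jk_j=T^{p-1}$ gives the second.

The function $k_j$ is constant on each cube of $\mathcal D_j$, so $m_jk_j=G_j(g_jk_j)$. By (5), (3) and Hölder's inequality,
$$
\begin{aligned}
\int T^pw&\lesssim\sum_j\int G_j(g_jk_j)\,w\le K\int\sum_jg_jk_j\,w\\
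&\lesssim\int\|(g_j)_j\|_{\ell_q}\,T^{p-1}w\le\|g\|_E\,\|T\|_{L_p(w)}^{p-1}.
\end{aligned}
$$
Hence $\|Gg\|_a=\|T\|_{L_p(w)}\lesssim\|g\|_E$. ∎

Testing against powers of partial sums is a familiar device for martingale inequalities; see [Ga]. Taking powers to reach the Banach range is also standard; see for example the treatment of tent spaces in [HMM].

*Remark.* If one quotes the weighted vector-valued maximal inequality, as [SSV] does, then Lemma 2 is immediate from $G_jh\le(M^{\rm loc}h^\delta)^{1/\delta}$ with small $\delta>0$.

## 4. The Calderón product

The next result says that $a_0^{1-\theta}a_1^\theta=a$. It recovers both [SSV, Theorem 12] and [SSV, Corollary 18]. The assumption $p,q<\infty$ of Theorem 1 is not needed here.

**Theorem 3.**

(i) *If $0\le u_\nu\in a_\nu$ and $|\lambda|\le u_0^{1-\theta}u_1^\theta$, then $\|\lambda\|_a\le\|u_0\|_{a_0}^{1-\theta}\|u_1\|_{a_1}^\theta$.*

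(ii) *Every $\lambda\in a$ has a factorization $|\lambda|=u_0^{1-\theta}u_1^\theta$ with $u_\nu\ge0$ and $\|u_\nu\|_{a_\nu}\le C\|\lambda\|_a$.*

*Proof.* Put $\sigma=(2^{js}w^{1/p})_j$ and $\sigma_\nu=(2^{js_\nu}w_\nu^{1/p_\nu})_j$. Then $\sigma=\sigma_0^{1-\theta}\sigma_1^\theta$, so (i) is Hölder's inequality in $j$ and in $x$.

For (ii), let $\|\lambda\|_a=1$ and $h=\sigma|\lambda|$. Take the usual factorization in a mixed Lebesgue space:
$$
\begin{aligned}
g_\nu&=\sigma_\nu^{-1}\,(h/N)^{q/q_\nu}N^{p/p_\nu},& N(x)&=\|(h_j(x))_j\|_{\ell_q}&&\text{in the $F$-case},\\
g_\nu&=\sigma_\nu^{-1}\,(h/N)^{p/p_\nu}N^{q/q_\nu},& N_j&=\|h_j\|_{L_p}&&\text{in the $B$-case}.
\end{aligned}
$$
Here $g_\nu=0$ where $h=0$, and $\infty/\infty=1$ in the exponents. In each line $h/N$ has inner quasi-norm at most $1$, and $N$ has outer quasi-norm $1$. Thus $\|g_\nu\|_{E_\nu}\le1$. Adding exponents shows that $|\lambda|=g_0^{1-\theta}g_1^\theta$ a.e.

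Now put $u_\nu=Gg_\nu$. Lemma 2 gives $\|u_\nu\|_{a_\nu}\le C$. Since $\lambda_j$ is constant on each cube of $\mathcal D_j$, (2) gives
$$|\lambda|=G|\lambda|=(Gg_0)^{1-\theta}(Gg_1)^\theta=u_0^{1-\theta}u_1^\theta.\qquad∎$$

## 5. The complex method

Fix $r=\min(1,p_0,p_1,q_0,q_1)$. The quantity $\|\lambda\|_{a_\nu}^r$ is a weighted mixed Lebesgue norm of $|\lambda|^r$ with exponents at least $1$. Hence it is countably subadditive. Moreover, Minkowski's integral inequality gives
$$\Big\|\Big(\int|\lambda(t)|^r\,d\mu(t)\Big)^{1/r}\Big\|_{a_\nu}\le\sup_t\|\lambda(t)\|_{a_\nu} \tag{6}$$
for every probability measure $\mu$ and every coordinatewise measurable family $\lambda(t)$.

For $u_\nu\ge0$, splitting each coordinate proportionally shows that
$$|\lambda|\le u_0+u_1\quad\Longrightarrow\quad\|\lambda\|_{a_0+a_1}\le\|u_0\|_{a_0}+\|u_1\|_{a_1}. \tag{7}$$
Each coordinate $\lambda\mapsto\lambda_Q$ is continuous on $a_0+a_1$, since the weights are positive a.e.

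**Proposition 4.** *The space $a_0+a_1$ is analytically convex, and $[a_0,a_1]_\theta\hookrightarrow a$. If $p,q<\infty$, then also $a\hookrightarrow[a_0,a_1]_\theta$.*

*Proof.* **Analytic convexity.** Let $P$ be a polynomial with $\|P(z)\|_{a_0+a_1}<1$ on the unit circle. For $|z|=1$, let $\hat z$ be a nearest $n$-th root of unity. Split $P(\hat z)=x_0(\hat z)+x_1(\hat z)$ with $\|x_\nu(\hat z)\|_{a_\nu}\le1$.

Splitting the coefficients of $P$ gives nonnegative $v_\nu\in a_\nu$, independent of $z$ and $n$, such that $|P(z)-P(\hat z)|\le(v_0+v_1)/n$. For large $n$, the step functions $y_\nu(z)=|x_\nu(\hat z)|+v_\nu/n$ therefore satisfy
$$|P(z)|\le y_0(z)+y_1(z),\qquad\|y_\nu(z)\|_{a_\nu}\le2.$$
Each $|P_Q|^r$ is subharmonic, so $|P(0)|^r\le\int y_0^r\,d\mu+\int y_1^r\,d\mu$, where $\mu$ is normalized arc length. Now (6) and (7) give $\|P(0)\|_{a_0+a_1}\le4\cdot2^{1/r}$.

**The embedding into $a$.** Let $\Phi$ be admissible. Each coordinate $\Phi_Q$ is bounded and continuous on the closed strip and holomorphic inside. The scalar Poisson inequality for the strip [Gr, Lemma 1.3.8] states that
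$$\log|\Phi_Q(\theta)|\le(1-\theta)\int\log|\Phi_Q(it)|\,d\mu_0(t)+\theta\int\log|\Phi_Q(1+it)|\,d\mu_1(t),$$
where $\mu_0,\mu_1$ are probability measures depending only on $\theta$. By Jensen's inequality,
$$|\Phi(\theta)|\le u_0^{1-\theta}u_1^\theta,\qquad u_\nu=\Big(\int|\Phi(\nu+it)|^r\,d\mu_\nu(t)\Big)^{1/r}.$$
Theorem 3(i) and (6) give $\|\Phi(\theta)\|_a\le\|\Phi\|$.

**The reverse embedding.** Let $p,q<\infty$ and $\|\lambda\|_a=1$. By dominated convergence, there are finite sets $\emptyset=I_0\subset I_1\subset\cdots$ exhausting $\mathcal D$ with $\|\lambda1_{\mathcal D\setminus I_n}\|_a\le2^{-n}$.

Apply Theorem 3(ii) to each block $\lambda1_{I_{n+1}\setminus I_n}$, and let $u_0,u_1$ equal the resulting factors on $I_{n+1}\setminus I_n$. By subadditivity of $\|\cdot\|_{a_\nu}^r$,
$$|\lambda|=u_0^{1-\theta}u_1^\theta,\qquad\|u_\nu1_{\mathcal D\setminus I_n}\|_{a_\nu}\lesssim2^{-n}\quad(n\ge0). \tag{8}$$
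Define
$$\Phi_Q(z)=\lambda_Q\,(u_{1,Q}/u_{0,Q})^{z-\theta},$$
with $\Phi_Q=0$ if $\lambda_Q=0$. Then $\Phi(\theta)=\lambda$ and $|\Phi(\nu+it)|\le u_\nu$. On the whole strip, $|\Phi(z)|\le u_0+u_1$.

By (7) and (8), the finite truncations $\Phi1_{I_n}$ converge to $\Phi$ uniformly, in $a_0+a_1$ on the strip and in $a_\nu$ on the line $\operatorname{Re}z=\nu$. This gives the required boundedness and continuity.

To check analyticity, let the disc $|z-z_0|\le\rho$ lie in the open strip. Cauchy's estimate bounds the coordinatewise Taylor coefficients of $\Phi$ at $z_0$ by $|c_k|\le\rho^{-k}(u_0+u_1)$. For $|z-z_0|\le\rho/2$, the remainder after degree $k$ is therefore at most $2^{-k}(u_0+u_1)$. By (7), the Taylor series converges to $\Phi$ in $a_0+a_1$.

Thus $\Phi$ is admissible, and $\|\Phi\|\lesssim1$ by (8) with $n=0$. ∎

**Proof of Theorem 1.** Choose one wavelet system of sufficiently high order for $A_0$, $A_1$ and $A$. The identity $\sum_eV_eU_e=\mathrm{id}$ transfers analytic convexity from $a_0+a_1$ to $A_0+A_1$.

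Composition with $U_e$ or $V_e$ preserves admissibility and increases $\|\Phi\|$ by at most a constant factor. By Proposition 4, all the maps
$$[A_0,A_1]_\theta\xrightarrow{\,U_e\,}[a_0,a_1]_\theta=a\xrightarrow{\,V_e\,}A,$$
$$A\xrightarrow{\,U_e\,}a=[a_0,a_1]_\theta\xrightarrow{\,V_e\,}[A_0,A_1]_\theta$$
are therefore bounded. Summing over $e$ gives $[A_0,A_1]_\theta\hookrightarrow A\hookrightarrow[A_0,A_1]_\theta$. ∎
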